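# A short proof of Kanovei's Glimm–Effros dichotomy in the Solovay model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei proved that in the Solovay model every real-ordinal definable equivalence relation on the reals either reduces definably to equality on $2^{<\omega_1}$ or continuously embeds $E_0$. We give a short Baire category proof of the full theorem, including the complexity bounds. If $E_0$ does not embed, then every equivalence class, pulled back to a suitable space of collapse generics, is comeager in its closure. That closure serves as the invariant.

## 1. Introduction

Throughout, the universe is the Solovay model $L[G]$, where $G$ is $\mathrm{Coll}(\omega,{<}\Omega)$-generic over $L$ and $\Omega$ is inaccessible in $L$. The space $\mathcal N$ of reals may be read as either $\omega^\omega$ or $2^\omega$. ROD means $\mathrm{OD}(r)$ for some real $r$, and HC is the set of hereditarily countable sets. $E_0$ is eventual equality on $2^\omega$.

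**Theorem.** *Let $z$ be a real and let $E$ be an $\mathrm{OD}(z)$ equivalence relation on $\mathcal N$. Exactly one of the following holds.*

**(I)** *There is an $\mathrm{OD}(z)$ map $U:\mathcal N\to 2^{<\omega_1}$ such that $x\,E\,y\iff U(x)=U(y)$.*

**(II)** *There is a continuous injection $\phi:2^\omega\to\mathcal N$ such that $a\,E_0\,b\iff\phi(a)\,E\,\phi(b)$.*

*In case (II) there is not even a ROD map as in (I). In case (I), if $E$ is $\Sigma^1_n(z)$ with $n\ge1$, then $U$ can be taken to be $\Delta_n^{\mathrm{HC}}(z)$.*

### Earlier work

The theorem, with the last clause for $n=1,2$, is due to Kanovei [9]. It followed the dichotomies of Glimm [3] and Effros [2] for group actions, of Harrington, Kechris and Louveau [5] for Borel relations, and of Hjorth and Kechris [7] for analytic relations assuming sharps. Hjorth [6] proved an analogue under $\mathrm{AD}^{L(\mathbb R)}$, with arbitrary sets of ordinals as invariants.

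Several related results have been reproved since. Miller [12] treats the Borel dichotomy by graph-theoretic methods. Zapletal [16] axiomatizes the Solovay model and derives dichotomy theorems from an axiom about a game of Gandy–Harrington type. Sakai and Tanno [13] give a direct forcing proof of the Silver-type dichotomy in this model, a result going back to Stern [15].

The only proof of the full theorem that I know is Kanovei's. It splits into cases according to whether $E$ is closed in the square of the topology generated by the OD sets.

- In the closed case it constructs two different systems of invariants, one for the OD statement and one for the complexity bounds.
- In the other case it develops forcing with OD sets, a product of this forcing restricted to the closure of $E$, and an amalgamation lemma for generic pairs. It then builds a splitting system of OD sets linked by OD relations, subject to six requirements. A separate induction propagates each shrinking through the system.

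### What is new

The contribution is the proof, whose main step is Proposition 2. One extra collapse coordinate supplies enough *partial homeomorphisms* preserving the equivalence relation for the classical Glimm–Effros construction to apply in an ordinary Polish space.

This removes forcing with OD sets, the restricted product, the amalgamation lemma and the system of linked relations. No games or other dichotomy theorems replace them. A single invariant gives both the OD statement and the complexity bounds, for all $n$ at once.

Several ingredients are classical. Lemma 1 is the Glimm–Effros construction (compare [1, Theorem 3.4.5]), and we prove it in full. Step 3 of Proposition 2 is a form of the Vopěnka–Hájek observation that generics giving the same extension are locally conjugate (see [4]). Orbit closures appear as invariants in [2, 3]. Identifying a class by its comeagerness is the category form of the mutual genericity arguments in [7, 9]. Lemma 3 is a standard kind of computation of category quantifiers (compare [10]).

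## 2. Standard facts about the model

Fix $z$ and $E$, and put $M=L[z]$. *Definable* means $\mathrm{OD}(z)$, so every element of $M$ is definable.

For nonempty $A\in M\cap\mathrm{HC}$, give $A^\omega$ the product of the discrete topologies, and let
$$X_A=\{g\in A^\omega: g\text{ is }A^{<\omega}\text{-generic over }M\}.$$
The basic open subsets of $X_A$ are definable. We write $\sigma[g]$ for the value of a name $\sigma$ at $g$.

We use four facts from Solovay's paper [14]; see also [8, Chapter 26]. None of them concerns equivalence relations.

**(S1)** *For every real $r$, $\omega_1$ is inaccessible in $L[r]$. Every element of HC belongs to $M[g]$ for some infinite $\alpha<\omega_1$ and some $g\in X_\alpha$.*

In particular, $X_A$ is a dense $G_\delta$ subset of $A^\omega$, hence a Polish space.

**(S2)** *Every definable subset of $X_A$ is open in $X_A$.*

Indeed, the universe is a Lévy collapse extension of $M[g]$ for every $g\in X_A$. By homogeneity of the collapse, membership of $g$ in a given definable set is expressed by a fixed statement in $M[g]$ with parameters from $M$. If this statement is true, an initial segment of $g$ forces it.

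**(S3)** *Let $\omega\le\beta<\omega_1$ and $k\in X_\beta$, and let $k'$ be $\beta^{<\omega}$-generic over $M[k]$. For every sequence of ordinals $g\in M[k]$ there is an $h$, $\beta^{<\omega}$-generic over $M[g]$, such that $M[g][h]=M[k][k']$.*

This is Solovay's factor lemma. The reason is that $M[k]$ is an extension of $M[g]$ by a forcing $Q$ of size at most $|\beta|$ in $M[g]$, and there $Q\times\beta^{<\omega}$ is forcing equivalent to $\beta^{<\omega}$.

**(S4)** *Let $Y$ be a $G_\delta$ subset of $A^\omega$. Every ROD subset of $Y$ has the Baire property in $Y$. If $R\subseteq Y\times\omega^\omega$ is ROD and its domain is comeager in $Y$, then $R$ contains the graph of a continuous function on a dense $G_\delta$ subset of $Y$.*

Solovay states this for the real line. It transfers to $Y$ because, after removing a meager set, $Y$ is a sum of countably many isolated points and at most one copy of $\omega^\omega$, by a homeomorphism coded by a real. The uniformization clause is used only in Lemma 3. For $n\le2$, the instance needed there also follows from Kondô's theorem and the Baire property.

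We also use the Baire category and Kuratowski–Ulam theorems [11, §8].

## 3. The classical embedding lemma

Let $Y$ be a nonempty Polish space, let $\pi:Y\to\mathcal N$ be continuous, and define $u\,F\,v\iff\pi(u)\,E\,\pi(v)$. A *move* is a homeomorphism between nonempty open subsets of $Y$ whose graph is contained in $F$. Consider the following condition.

> $(*)$ For all nonempty open $W_0,W_1\subseteq Y$, some move has its domain inside $W_0$ and its range inside $W_1$.

**Lemma 1.** *If $(*)$ holds and $F$ is meager in $Y^2$, then (II) holds.*

*Proof.* The set $K_0=\{(u,v):\pi(u)=\pi(v)\}$ is closed and contained in $F$, so it is nowhere dense. Extend it to a sequence $K_0\subseteq K_1\subseteq\cdots$ of symmetric closed nowhere dense sets covering $F$. Fix a complete metric on $Y$.

We construct nonempty open sets $O_n$ and, for $s\in2^n$, moves $\gamma_s$ with domain $O_n$. Write $B_s=\gamma_s[O_n]$. Start with $O_0=Y$ and $\gamma_\emptyset=\mathrm{id}$.

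Given stage $n$, the finite union $\bigcup_{s,t\in2^n}(\gamma_s\times\gamma_t)^{-1}[K_n]$ is nowhere dense in $O_n^2$. So there are nonempty open $W_0,W_1\subseteq O_n$ with
$$(\gamma_s[W_0]\times\gamma_t[W_1])\cap K_n=\emptyset\qquad(s,t\in2^n).\tag{1}$$
Shrink them so that each $\gamma_s[W_i]$ has diameter at most $2^{-n}$ and closure contained in $B_s$. By $(*)$, take a move $\delta$ with domain $O_{n+1}\subseteq W_0$ and range inside $W_1$. Put
$$\gamma_{s0}=\gamma_s{\restriction}O_{n+1},\qquad \gamma_{s1}=\gamma_s\circ\delta .$$

Let $\psi(a)$ be the unique point of $\bigcap_nB_{a\restriction n}$. Then $\psi:2^\omega\to Y$ is continuous. We check that $\phi=\pi\circ\psi$ witnesses (II).

If $a(n)\ne b(n)$, then $(\psi(a),\psi(b))\notin K_n$ by (1) and symmetry. Since $K_0\subseteq K_n$, the map $\phi$ is injective. If $a$ and $b$ differ infinitely often, then $(\psi(a),\psi(b))$ lies in no $K_n$, and hence not in $F$.

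Conversely, let $s,t\in2^n$. For every finite binary string $r$, induction on its length gives $\gamma_{tr}=\gamma_t\gamma_s^{-1}\gamma_{sr}$. So the move $\gamma_t\gamma_s^{-1}$ maps $B_{sr}$ onto $B_{tr}$. It therefore sends $\psi(sa)$ to $\psi(ta)$ for every $a\in2^\omega$, and thus $\psi(sa)\,F\,\psi(ta)$. ∎

## 4. The main step

Call $C\subseteq A^\omega$ *thick* if it is nonempty and comeager in its closure. Equivalently, $C$ is nonempty and contains a $G_\delta$ subset of $A^\omega$ that is dense in $C$. By the Baire category theorem, two thick sets with the same closure intersect.

**Proposition 2.** *Suppose (II) fails. For every real $x$ there are an infinite $A\in M\cap\mathrm{HC}$ and an $A^{<\omega}$-name $\dot x\in M$ for a real such that*
$$C=\{p\in X_A:\dot x[p]\,E\,x\}$$
*is thick.*

*Proof.* **Step 1. We arrange that a dense set of points of $C$ all generate the same extension of $M$.**

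By (S1) there are an infinite $\alpha<\omega_1$ and an $\alpha^{<\omega}$-name $\dot x_0\in M$ for a real such that
$$C_0=\{g\in X_\alpha:\dot x_0[g]\,E\,x\}$$
is nonempty. Choose a sequence $(g_n)_{n<\omega}$ of points of $C_0$ that is dense in $C_0$. By (S1) again, this sequence lies in $M[k]$ for some infinite $\beta<\omega_1$ and some $k\in X_\beta$. Take $k'$ that is $\beta^{<\omega}$-generic over $M[k]$, and put $M'=M[k][k']$. By (S3), for each $n$ there is an $h_n\in\beta^\omega$, generic over $M[g_n]$, with $M[g_n][h_n]=M'$.

Let $A=\alpha\times\beta$ and $X=X_A$. By the product lemma, $X$ consists of the pairs $(g,h)$ with $g\in X_\alpha$ and $h\in\beta^\omega$ generic over $M[g]$. Let $\dot x$ be the name with $\dot x[(g,h)]=\dot x_0[g]$, so that $C=X\cap(C_0\times\beta^\omega)$. Put
$$P=\{(g_n,h): n<\omega,\ h\in\beta^\omega\text{ differs from }h_n\text{ in finitely many places}\}.$$
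Finite changes affect neither genericity nor the extension generated. So $P$ is a dense subset of $C$, and $M[p]=M'$ for all $p\in P$.

The map $\pi(u)=\dot x[u]$ is continuous on $X$. Define $u\,F\,v\iff\pi(u)\,E\,\pi(v)$. Then $F$ is a definable equivalence relation on $X$, and $C$ is one of its classes. Let $Y$ be the closure of $C$ in $X$. It is a nonempty $G_\delta$ subset of $A^\omega$.

**Step 2. $Y$ is $F$-invariant.**

If $u\in X\setminus Y$, take a basic open neighborhood of $u$ that misses $C$. Its $F$-saturation also misses $C$. This saturation is definable, hence open by (S2), so it misses $Y$. Thus $[u]_F\cap Y=\emptyset$.

**Step 3. $Y$, with the restrictions of $\pi$ and $F$, satisfies $(*)$.**

Given nonempty open $W_0,W_1\subseteq Y$, pick $p\in P\cap W_0$ and $q\in P\cap W_1$. Since $M[p]=M[q]$, there are names $\sigma,\rho\in M$ with $\sigma[p]=q$ and $\rho[q]=p$. The set
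$$\gamma=\{(u,v)\in F:\ \sigma[u]=v\ \text{ and }\ \rho[v]=u\}$$
is a definable injective partial function on $X$, and $\gamma(p)=q$.

Images and preimages of basic open sets under $\gamma$ are definable, hence open by (S2). So $\gamma$ is a homeomorphism between open subsets of $X$. By Step 2 it restricts to a move of $Y$. Its further restriction to $W_0\cap\gamma^{-1}[W_1]$, which contains $p$, is the required move.

**Step 4. $C$ is thick.**

Since (II) fails, Lemma 1 shows that $F\cap Y^2$ is nonmeager in $Y^2$. By (S4) and Kuratowski–Ulam, there is a $y\in Y$ whose class $[y]_F$ is comeager in some nonempty open subset of $Y$. Moves preserve this class. So by $(*)$, every nonempty open subset of $Y$ has a nonempty open subset in which $[y]_F$ is comeager. Hence $[y]_F$ is comeager in $Y$. By Step 2 it is contained in $Y$, so it is thick.

The set $\{u\in X:[u]_F\text{ is thick}\}$ is definable, hence open by (S2). It contains $y$, which lies in the closure of $C$, so it meets $C$. As $C$ is an $F$-class, $C$ is thick. ∎

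## 5. Proof of the theorem

### If (II) fails, then (I) holds

The invariant of $x$ will be the first name that works in Proposition 2, together with the closure of the resulting set $C$. For the sake of the complexity bounds, we record the dense sets along with the name.

A *chart* is a triple $c=(A,\mathcal D,\tau)\in\mathrm{HC}$, where $A$ is infinite, $\mathcal D$ is a nonempty family of subsets of $A^{<\omega}$, and $\tau\subseteq A^{<\omega}\times\omega\times\omega$. For $g\in A^\omega$ and $x\in\mathcal N$, put
$$\begin{aligned}
\tau(g)&=\{(i,j):\exists m\ (g{\restriction}m,i,j)\in\tau\},\\
C(c,x)&=\{g\in A^\omega:\ \tau(g)\in[x]_E\ \text{ and }\ \forall D\in\mathcal D\ \exists m\ (g{\restriction}m\in D)\},\\
T(c,x)&=\{g{\restriction}m: g\in C(c,x),\ m<\omega\}.
\end{aligned}$$
The closure of $C(c,x)$ is the set $[T(c,x)]$ of branches of the tree $T(c,x)$. Say that $c$ is *good for* $x$ if $C(c,x)$ is thick.

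Suppose (II) fails. Then every real has a good chart in $M$. To see this, take $A$ and $\dot x$ from Proposition 2, let $\mathcal D$ consist of all dense subsets of $A^{<\omega}$ in $M$, and let $\tau=\{(s,i,j):s\Vdash\dot x(i)=j\}$. The family $\mathcal D$ is countable by (S1).

Let $\langle e_\xi:\xi<\omega_1\rangle$ enumerate $M\cap\mathrm{HC}=L_{\omega_1}[z]$ in its canonical order. As usual, this enumeration is $\Delta_1^{\mathrm{HC}}(z)$. Let $c_x$ be the first chart in it that is good for $x$, and put
$$I(x)=\{c_x\}\times T(c_x,x).$$

The set $I(x)$ depends only on $[x]_E$. Conversely, suppose $I(x)=I(y)$. The trees are nonempty, so $c_x$ and $c_y$ are the same chart $c$. Then $C(c,x)$ and $C(c,y)$ are thick sets with the same closure. They have a common point $g$, and $x\,E\,\tau(g)\,E\,y$.

Finally, $I(x)$ is a countable subset of $L_{\omega_1}[z]$. Let $U(x)$ be the shortest $u\in2^{<\omega_1}$ such that
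$$I(x)=\{e_\xi:u(\xi)=1\}.$$
Then $U$ is definable and witnesses (I).

### The complexity of $U$

**Lemma 3.** *If $E$ is $\Sigma^1_n(z)$, then the relations "$T=T(c,x)$", "$c$ is good for $x$" and "$c$ is not good for $x$" are all $\Sigma_n^{\mathrm{HC}}(z)$.*

*Proof.* A bijection of $A$ with $\omega$ and an enumeration of $\mathcal D$ turn a chart into a chart on $\omega$ coded by a real. This carries the tree along and does not affect goodness. These two objects can be existentially quantified over HC, and $\Sigma^1_{n+1}(z)$ relations on reals are $\Sigma_n^{\mathrm{HC}}(z)$. So it suffices to show that the three relations are $\Sigma^1_{n+1}(z)$ for coded charts on $\omega$.

The relation $g\in C(c,x)$ is $\Sigma^1_n(z)$. Write it as $\exists w\,R(c,x,g,w)$, where $R$ is $\Pi^1_{n-1}(z)$, or arithmetical in $z$ if $n=1$. The relation $T=T(c,x)$ says
$$\forall s\in\omega^{<\omega}\ \bigl(s\in T\leftrightarrow\exists g\supset s\ (g\in C(c,x))\bigr),$$
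so it is $\Delta^1_{n+1}(z)$. For this $T$, fact (S4) applied to $[T]$ gives two equivalences.

- The chart $c$ is good for $x$ iff $T\neq\emptyset$ and there are a dense $G_\delta$ set $H\subseteq[T]$ and a continuous $f:H\to\omega^\omega$ such that $\forall g\in H\ R(c,x,g,f(g))$.
- The chart $c$ is not good for $x$ iff either $T=\emptyset$, or there are $s\in T$ and a dense $G_\delta$ set $H\subseteq[T]$ such that $\forall g\in H\ (s\subset g\to g\notin C(c,x))$.

Code $H$ by a sequence of dense subsets of the tree $T$, which is an arithmetical condition on the code. Code $f$ by a set of triples, as in a chart. Both clauses beginning with $\forall g\in H$ are then $\Pi^1_n(z)$, including the requirement that $f(g)\in\omega^\omega$. Existentially quantifying $T$ and the codes gives $\Sigma^1_{n+1}(z)$ definitions. ∎

Now $U(x)=u$ iff there are $\xi$ and $T$ such that:

1. $e_\xi$ is a chart that is good for $x$;
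2. for all $\eta<\xi$, if $e_\eta$ is a chart then it is not good for $x$;
3. $T=T(e_\xi,x)$;
4. $u$ is the shortest binary sequence with $\{e_\eta:u(\eta)=1\}=\{e_\xi\}\times T$.

Being a chart is $\Delta_1^{\mathrm{HC}}$. Since HC satisfies Collection, $\Sigma_n^{\mathrm{HC}}(z)$ is closed under bounded quantifiers. By Lemma 3, the graph of $U$ is therefore $\Sigma_n^{\mathrm{HC}}(z)$. As $U$ is total on $\mathcal N$, its graph is $\Delta_n^{\mathrm{HC}}(z)$.

### The alternatives exclude each other

Suppose $\phi$ witnesses (II), and let $r$ be any real such that $\phi$ is $\mathrm{OD}(r)$. Let $X\subseteq2^\omega$ be the set of Cohen reals over $L[r]$. It is uncountable and $E_0$-invariant. Fix $E_0$-inequivalent $a,b\in X$.

Let $S$ be an $E$-invariant $\mathrm{OD}(r)$ set. The sets $X\cap\phi^{-1}[S]$ and $X\setminus\phi^{-1}[S]$ are $E_0$-invariant, and they are open in $X$ by (S2) with $r$ in place of $z$. Every $E_0$-class is dense, so one of them is empty. Thus no such $S$ separates the $E$-inequivalent reals $\phi(a)$ and $\phi(b)$.

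If there were a ROD reduction $U$ of $E$ to equality on $2^{<\omega_1}$, we could choose $r$ so that $U$ is also $\mathrm{OD}(r)$. One of the invariant $\mathrm{OD}(r)$ sets $\{x:(\xi,i)\in U(x)\}$, for $\xi<\omega_1$ and $i<2$, would then separate $\phi(a)$ and $\phi(b)$. This contradiction completes the proof of the theorem. ∎

**Remark.** Kanovei's criterion for which alternative holds also follows. The relation $E$ is closed in the square of the topology generated by the $\mathrm{OD}(z)$ sets exactly when invariant $\mathrm{OD}(z)$ sets separate its classes. The last argument shows that they do in case (I), and that they do not in case (II).
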